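\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Mod}{\mathbf{ModOp}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\st}{\bigstar}
\newcommand{\edge}{{\updownarrow}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sc}{Sc}

\title{A direct proof of the nerve theorem for modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hackney, Robertson and Yau proved that a nerve functor identifies colored modular operads with the Segal presheaves on a category $\U$ of undirected graphs.
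We give a short proof that does not enlarge $\U$.
It rests on one formula for the action of graphical maps, and on the fact that the nodeless loop can be deleted from the definition of a modular operad.
The same two ingredients yield the nerve theorem announced by Joyal and Kock.
\end{abstract}

\maketitle

In the nerve of a small category, every simplicial operator acts by one rule: it selects substrings of a string of arrows and composes each of them.
The classical nerve theorem comes down to the remark that the operators of any Segal simplicial set obey this rule, so that their functoriality gives the axioms of a category.
This paper carries out the same argument for modular operads.

The operations of a modular operad \cite{GK} can be composed along any connected undirected graph with loose ends.
We use the version with units and an involutive set of colors, introduced by Joyal and Kock \cite{JK}.
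Hackney, Robertson and Yau constructed a category $\U$ of graphs \cite{HRYgraph} and a functor $J\colon \U\to\Mod$, which sends a graph to the modular operad freely generated by its vertices.
Their main result \cite[Theorem 3.6]{HRY} is the following, proved here as Theorem~\ref{thm:nerve}.

\begin{thmx}[Hackney--Robertson--Yau]\label{thm:A}
The nerve $N\colon\Mod\to\widehat{\U}$ associated to $J$ is fully faithful.
A presheaf is isomorphic to a nerve if and only if it satisfies the strict Segal condition.
\end{thmx}

One graph obstructs the classical argument.
A modular operad assigns values to the \emph{nodeless loop}, a circle without vertices, and this graph is not an object of $\U$.
The original proof finds the missing values by enlarging the presheaf.
We shrink the algebraic structure instead.
One instance of the associativity axiom expresses the value of a nodeless loop through the loop with one vertex.
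If that instance is taken as a definition, all other instances involving nodeless loops follow (Proposition~\ref{prop:loop}).
The remaining axioms are the images, under a Segal presheaf, of identities that hold in $\U$.

The same ingredients handle the category $\Gr$ of graphs and \emph{all} maps between the modular operads they generate.
The next statement was announced in \cite{JK} and is Theorem B of \cite{HRY}; it appears below as Theorem~\ref{thm:JK}.

\begin{thmx}\label{thm:B}
Theorem~\ref{thm:A} remains true with $\Gr$ in place of $\U$.
\end{thmx}

\subsection*{Related work}
The closest argument is the original one \cite[\S3]{HRY}.
To build a modular operad from a Segal presheaf, it passes to an extended category $\widetilde{\U}$ containing the nodeless loop, forms a right Kan extension, and invokes a theorem of \cite{HRYgraph} saying that this extension is again Segal.
Associativity is then checked by comparing three coequalizers of $\widetilde{\U}$-presheaves.
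None of these steps occurs here.
We keep from \cite{HRY} the definition of composition by maps out of stars, the argument for full faithfulness, and the commuting square that ends the proof of associativity there.
Applying that square first, and to every morphism of $\U$, gives both associativity and the naturality of the isomorphism with the nerve.

Raynor \cite[Theorem 8.2]{Raynor} proved a nerve theorem for the full subcategory on graphs, by constructing a distributive law and verifying the hypotheses of the abstract nerve theorem \cite{Weber,BMW} for a lifted monad.
That abstract theorem does not apply to the non-full subcategory $\U$, and we do not use it.

It is well known that the nodeless loop represents a contracted unit \cite{MMS,Raynor}, and Raynor's calculus uses cycles with vertices in its place.
A remark in \cite[\S1.2]{HRYgraph} notes that, because substitution can be performed one vertex at a time, the one-vertex loop is the essential source of nodeless loops.
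Proposition~\ref{prop:loop} turns this remark into a statement about algebras.
For wheeled properads, it is observed in \cite[\S2]{HRYfact} that the nerve theorem holds whether or not the indexing category contains the loop.

\subsection*{Outline}
Section~\ref{sec:graphs} recalls the category $\U$.
The only facts about graphs that we import are those needed to state Theorem~\ref{thm:A}: substitution is well defined, unital and associative, and $\U$ is a category.
Section~\ref{sec:operads} recalls modular operads, removes the nodeless loop, and constructs $J$.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:nerve} and~\ref{sec:JK}.

\subsection*{Notation}
Presheaves and modular operads take values in sets, and $\widehat{\mathbf C}$ is the category of presheaves on $\mathbf C$.
The letter $S$ always denotes a finite set.

\section{Graphs and the category \texorpdfstring{$\U$}{U}}\label{sec:graphs}

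The definitions in this section are those of \cite[\S1]{HRY}, specialized to connected graphs.

\begin{definition}[Graphs and embeddings]
A \emph{graph} $G$ has a finite set $A(G)$ of arcs with a fixed-point-free involution $i$, a finite set $V(G)$ of vertices, pairwise disjoint neighborhoods $\nb(v)\subseteq A(G)$ for $v\in V(G)$, and a boundary $\eth G\subseteq A(G)$.
Our graphs are nonempty and connected, and are of two kinds.
\begin{itemize}
\item In a \emph{safe} graph, $\eth G$ is the set of arcs lying in no neighborhood.
\item A \emph{nodeless loop} has two arcs, no vertices and empty boundary.
\end{itemize}
We put $\eth v=i\nb(v)$.
An \emph{$S$-graph} is a graph with a bijection $m\colon S\to\eth G$.

An \emph{embedding} $h\colon H\to G$ is an involutive map on arcs and an injection on vertices, such that $h$ maps each $\eth w$ bijectively onto $\eth(hw)$.
If $H$ is a nodeless loop, $G$ is required to be one too.
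An isomorphism is an invertible embedding.
\end{definition}

If $H$ has a vertex, then by connectedness every orbit $\{a,ia\}$ meets some $\eth w$, and so $\eth H\subseteq\bigcup_w\eth w$.
It follows that embeddings are injective on boundaries; for $H$ without vertices this holds because the involutions are free.

An \emph{edge} is a safe graph without vertices.
The standard edge $\edge$ has arcs $\sharp,\flat$ and an automorphism $\tau$ exchanging them.
The \emph{star} $\st_S$ has arcs $S\amalg S^\dagger$, where $S^\dagger$ is a second copy of $S$, and one vertex, with neighborhood $S^\dagger$.
Its boundary is $S$.
Each arc $a$ and each vertex $v$ of $G$ give embeddings
\[
e_a\colon\edge\to G,\qquad \iota_v\colon\st_{\eth v}\to G,
\]
where $e_a(\sharp)=a$ and $\iota_v$ is the inclusion on $\eth v$.

\begin{definition}[Substitution]\label{def:sub}
Suppose given a graph $G$ and a $\eth v$-graph $(H_v,m_v)$ for each of its vertices.
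The graph $K=G\{H_v\}$ has vertex set $\coprod_v V(H_v)$.
Its arcs form the quotient of the involutive set $A(G)\amalg\coprod_v A(H_v)$ that identifies each $a\in\eth v$ with $m_v(a)$.
Write
\[
q\colon A(G)\to A(K),\qquad j_v\colon A(H_v)\to A(K)
\]
for the resulting maps.
A vertex $w$ of $H_v$ has neighborhood $j_v(\nb(w))$ in $K$, and $\eth K=q(\eth G)$.
\end{definition}

We use the standard properties of this operation; see \cite[Lemma 5.31, Theorem 5.32]{YJ} and \cite[\S1.2]{HRYgraph}.
The result $K$ is a graph, the $j_v$ are embeddings, and $q\colon\eth G\to\eth K$ is a bijection, so $K$ is an $S$-graph when $G$ is.
There are canonical isomorphisms
\[
\st_S\{G\}\cong G\cong G\{\st_{\eth v}\},\qquad
(G\{H_v\})\{L_w\}\cong G\{H_v\{L_w\}\},
\]
compatible with the maps $q$ and $j$.

\begin{definition}[The graphical category \cite{HRYgraph}]\label{def:U}
The objects of $\U$ are the safe graphs.
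A morphism $\varphi\colon G\to G'$ consists of an involutive map $\varphi_0\colon A(G)\to A(G')$ and, for each vertex $v$ of $G$, an embedding $\varphi_v\colon H_v\to G'$ of a safe graph, taken up to isomorphism over $G'$.
It is required that:
\begin{enumerate}[label=(\roman*)]
\item no vertex of $G'$ is in the image of two different $\varphi_v$;
\item each $H_v$ has a $\eth v$-graph structure $m_v$, necessarily unique, with $\varphi_vm_v=\varphi_0|_{\eth v}$;
\item if $\eth G$ is empty, then some $H_v$ is not an edge.
\end{enumerate}
The composite with $\psi\colon G'\to G''$ is $\psi_0\varphi_0$ on arcs.
To describe it at $v$, write $h\colon H\to G'$ for $\varphi_v$, and $L_w$ for the domain of $\psi_{hw}$, where $w\in V(H)$.
Then $(\psi\varphi)_v$ is the embedding
\begin{equation}\label{eq:comp}
k\colon H\{L_w\}\to G''\qquad\text{with}\qquad kq=\psi_0h,\quad kj_w=\psi_{hw}.
\end{equation}
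\end{definition}

An embedding $h$ between safe graphs is regarded as the morphism with $h_w=h\iota_w$.
By unitality of substitution, composition with embeddings is given by
\begin{equation}\label{eq:embcomp}
(h\varphi)_v=h\,\varphi_v,\qquad (\varphi h)_w=\varphi_{hw}.
\end{equation}
For a safe $S$-graph $(G,m)$, let
\[
\alpha_G\colon\st_S\to G
\]
be the morphism that is $m$ on $S$ and assigns $\id_G$ to the vertex.
It is natural for isomorphisms of $S$-graphs and for bijections of $S$, and $\alpha_{\st_S}$ is the identity.

\begin{lemma}\label{lem:identities}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every morphism $\varphi$ of $\U$ satisfies $\varphi e_a=e_{\varphi_0(a)}$ and $\varphi\iota_v=\varphi_v\alpha_{H_v}$.
\item If $K=G\{H_v\}$ is safe, then so are $G$ and the $H_v$.
The map $q$ and the embeddings $j_v$ form a morphism $q\colon G\to K$, and $q\alpha_G=\alpha_K$.
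\end{enumerate}
\end{lemma}

\begin{proof}
(a) A morphism out of $\edge$ is determined by the image of $\sharp$.
The two sides of the second equation agree on $\eth v$ by (ii), and both assign $\varphi_v$ to the vertex by \eqref{eq:embcomp}.

(b) If $G$ is a nodeless loop, then $K=G$.
If $H_v$ is one, then $\eth v$ is empty, so $G\cong\st_\varnothing$ and $K\cong H_v$.
Neither can happen when $K$ is safe.
Conditions (i) and (ii) hold by construction, and if (iii) failed then $K$ would have no vertices and no boundary.
Finally, $q\alpha_G$ is $qm$ on $S$, and assigns $\id_K$ to the vertex by \eqref{eq:comp}.
\end{proof}

\section{Modular operads}\label{sec:operads}

\subsection{The monad and its algebras}

A \emph{collection} $P$ (a graphical species in \cite{JK}) consists of an involutive set $\fC$ of colors, sets $P(S)$ that are functorial in bijections, and natural maps $P(S)\to\fC^S$ recording the colors of an operation.
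A map of collections is an involutive map on colors together with natural maps on operations that lie over it.

A \emph{decoration} $x$ of a graph $G$ by $P$ is an involutive map $x_0\colon A(G)\to\fC$ together with, for each vertex, a label $x_v\in P(\eth v)$ whose colors are $x_0|_{\eth v}$.
Let $P_G$ be the set of decorations.
Thus $P_{\st_S}=P(S)$, and $P_\edge=\fC$ by taking the color of $\sharp$.
Decorations restrict along an embedding $h\colon H\to G$: the decoration $h^*x$ has coloring $x_0h$, and its label at $w$ is $x_{hw}$, transported along $\eth w\cong\eth(hw)$.

Let $TP$ be the collection with colors $\fC$ in which $TP(S)$ is the set of isomorphism classes $[G,x]$ of decorated $S$-graphs, nodeless loops included.
The colors of $[G,x]$ are $x_0m$.
An element of $TTP(S)$ is represented by a colored $S$-graph $G$ with a compatibly decorated $\eth v$-graph $H_v$ at each vertex.
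By Definition~\ref{def:sub}, these colors and labels amount to a single decoration $y$ of $K=G\{H_v\}$.
Sending this element to $[K,y]$, and $p\in P(S)$ to $[\st_S,p]$, makes $T$ a monad; the monad laws are the associativity and unitality of substitution.

\begin{definition}
The category $\Mod$ of \emph{modular operads} is the category of $T$-algebras.
\end{definition}

Since $T$ leaves colors unchanged, this is the category that \cite[\S2.1]{HRY} assembles one color set at a time.
Let us spell out the axioms.
A structure map $\gamma\colon TP\to P$ gives each decorated $S$-graph a \emph{value} $\gamma(G,x)\in P(S)$.
The value has colors $x_0m$, is invariant under isomorphism, and is natural in $S$.
For $K=G\{H_v\}$ and $y\in P_K$, define $\bar y\in P_G$ by
\[
\bar y_0=y_0q,\qquad \bar y_v=\gamma(H_v,j_v^*y).
\]
The algebra axioms then read
\begin{align}
\gamma(\st_S,p)&=p,\tag{M1}\label{M1}\\
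\gamma(K,y)&=\gamma(G,\bar y).\tag{M2}\label{M2}
\end{align}
Morphisms are the maps of collections that preserve values.

\subsection{Removing the nodeless loop}

Define a \emph{safe modular operad} in the same way, except that only safe graphs receive values and \eqref{M2} is imposed only when $K$ is safe.
This makes sense by Lemma~\ref{lem:identities}(b).

\begin{proposition}\label{prop:loop}
Every safe modular operad extends uniquely to a modular operad.
A map of collections between modular operads is a morphism as soon as it preserves the values of safe graphs.
\end{proposition}

\begin{proof}
The two arcs of a nodeless loop $O$ also carry an edge $O^{|}$, and a graph $O^\bullet$ with a single vertex whose neighborhood contains both arcs.
We have $O=O^\bullet\{O^{|}\}$.
For $y\in P_O$, let $y^\bullet$ be the decoration of $O^\bullet$ with coloring $y_0$ and label $\gamma(O^{|},y_0)$.
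Axiom \eqref{M2} for this substitution says
\begin{equation}\label{eq:loop}
\gamma(O,y)=\gamma(O^\bullet,y^\bullet).
\end{equation}
The right side involves only values of safe graphs.
This proves uniqueness and the claim about maps.

For existence, take \eqref{eq:loop} as a definition.
It involves no choices, so it is invariant under isomorphisms, including the reflection of $O$.
We must check \eqref{M2} when $K=G\{H_v\}$ is a nodeless loop, in which case no $H_v$ has a vertex.
If $G$ has no vertex, then $(G,\bar y)=(K,y)$.
If some $H_v$ is a nodeless loop, then $G\cong\st_\varnothing$ and \eqref{M2} is an instance of \eqref{M1}.

Otherwise $G$ has a vertex $u$, and every $H_v$ is an edge.
Postpone the substitution at $u$: put $H'_u=\st_{\eth u}$ and $H'_v=H_v$ for $v\ne u$, so that
\[
K\cong G'\{H_u\},\qquad\text{where } G'=G\{H'_v\}.
\]
The graph $G'$ has empty boundary and a single vertex, of valence two.
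It therefore has just two arcs, and the involutive map $A(G')\to A(K)$ identifies it with $K^\bullet$.
Now apply \eqref{M2} to the safe graph $K^\bullet=G\{H'_v\}$ and its decoration $y^\bullet$.
The induced decoration of $G$ has coloring $y_0q$ and labels $\gamma(H_v,y_0j_v)$.
For $v\neq u$ this is the definition; at $u$ it follows from \eqref{M1} and the isomorphism $j_u\colon H_u\cong K^{|}$.
So the induced decoration is $\bar y$, and
\[
\gamma(K,y)=\gamma(K^\bullet,y^\bullet)=\gamma(G,\bar y).\qedhere
\]
\end{proof}

\subsection{The modular operad of a graph}

We recall the construction of $J$ from \cite[\S2.2]{HRY} and verify that it is a functor.
For a safe graph $G$, let $\underline G$ be the collection with colors $A(G)$ freely generated by one operation in $\underline G(\eth v)$ for each vertex $v$, colored by the inclusion $\eth v\subseteq A(G)$.
The generators form a decoration $t$ of $G$, and a map $\underline G\to P$ is the same as a decoration of $G$ by $P$.
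Hence the free modular operad $\gen G=T\underline G$ satisfies
\begin{equation}\label{eq:free}
\Mod(\gen G,P)=P_G,
\end{equation}
naturally in $P$.

An embedding $h\colon H\to G$ of an $S$-graph gives an element $\gen h=[H,h^*t]$ of $\gen G(S)$, from which the isomorphism class of $h$ can be read off.
For $\varphi\colon G\to G'$ in $\U$, define $J\varphi\colon\gen G\to\gen{G'}$ to be $\varphi_0$ on colors and to send the generator at $v$ to $\gen{\varphi_v}$.

\begin{proposition}\label{prop:J}
Under \eqref{eq:free}, precomposition with $J\varphi$ is the map $\varphi^*\colon P_{G'}\to P_G$ given by
\begin{equation}\label{eq:rule}
(\varphi^*x)_0=x_0\varphi_0,\qquad (\varphi^*x)_v=\gamma(H_v,\varphi_v^*x).
\end{equation}
For embeddings this is restriction of decorations.
Moreover, $J$ is a faithful functor.
\end{proposition}

\begin{proof}
The morphism $\gen{G'}\to P$ corresponding to $x$ is $\gamma\circ Tx$, which sends $\gen h$ to $\gamma(H,h^*x)$.
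This gives \eqref{eq:rule}.
The claim about embeddings follows from \eqref{M1}; in particular $\id^*=\id$.

Take $\varphi$, $\psi$, $h$ and $k$ as in \eqref{eq:comp}, and let $x\in P_{G''}$.
The equations in \eqref{eq:comp} say that $\overline{k^*x}=h^*\psi^*x$.
By \eqref{M2},
\[
((\psi\varphi)^*x)_v=\gamma(H\{L_w\},k^*x)=\gamma(H,h^*\psi^*x)=(\varphi^*\psi^*x)_v .
\]
The colorings also agree, so $(\psi\varphi)^*=\varphi^*\psi^*$ for every $P$.
By the Yoneda lemma, $J$ is a functor.
It is faithful because $J\varphi$ records $\varphi_0$ and the class of each $\varphi_v$.
\end{proof}

\section{The nerve theorem}\label{sec:nerve}

The \emph{nerve} of a modular operad $P$ is the presheaf $NP=\Mod(J(-),P)$.
By Proposition~\ref{prop:J}, it is $G\mapsto P_G$ with the action \eqref{eq:rule}.

\begin{definition}[Segal presheaves]
Let $\U[G]$ be the presheaf represented by $G$.
If $G$ has a vertex, its \emph{Segal core} $\Sc[G]$ is the quotient of $\coprod_v\U[\st_{\eth v}]$ obtained by gluing along internal edges.
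That is, whenever $a\in\eth v$ and $b\in\eth w$ satisfy $b=ia$ in $G$, we identify $e_a\colon\edge\to\st_{\eth v}$ with $e_b\tau\colon\edge\to\st_{\eth w}$.
The $\iota_v$ induce a map $\Sc[G]\to\U[G]$.
If $G$ is an edge, we put $\Sc[G]=\U[G]$.
A presheaf $X$ is \emph{Segal} if $X_G\to\widehat\U(\Sc[G],X)$ is bijective for all $G$.
\end{definition}

\begin{theorem}\label{thm:nerve}
The functor $N\colon\Mod\to\widehat\U$ is fully faithful, and its essential image consists of the Segal presheaves.
\end{theorem}

Any presheaf $X$ has an underlying collection $X^\el$.
Its colors are $X_\edge$, with involution $X(\tau)$.
Its operations are $X^\el(S)=X_{\st_S}$, and the color of $p$ at $s\in S$ is $X(e_s)p$.
Since $e_{ia}=e_a\tau$ and $\iota_ve_a=e_a$, each $z\in X_G$ gives a decoration $\sigma z$ of $G$ by $X^\el$:
\[
(\sigma z)_0(a)=X(e_a)z,\qquad (\sigma z)_v=X(\iota_v)z.
\]

\begin{lemma}\label{lem:sigma}
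The maps $\sigma\colon X_G\to(X^\el)_G$ are natural in $X$ and natural for embeddings.
They are all bijective if and only if $X$ is Segal.
\end{lemma}

\begin{proof}
Naturality in $X$ is clear.
For an embedding $h$ we have $he_a=e_{ha}$, and $h\iota_w$ is $\iota_{hw}$ preceded by the isomorphism $\st_{\eth w}\cong\st_{\eth(hw)}$.
Thus $\sigma X(h)=h^*\sigma$.

For an edge, both $\sigma$ and the Segal map are bijective.
If $G$ has a vertex, a map $\Sc[G]\to X$ is a family of labels $p_v\in X^\el(\eth v)$ whose colors on the two arcs of any internal edge are exchanged by the involution.
The sets $\eth v$ are disjoint and meet every orbit of arcs, so these colors extend uniquely to an involutive map on $A(G)$.
Hence $\widehat\U(\Sc[G],X)=(X^\el)_G$, and the Segal map is $\sigma$.
\end{proof}

\begin{proposition}\label{prop:ff}
Nerves are Segal, and $N$ is fully faithful.
\end{proposition}

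\begin{proof}
Embeddings act on $NP$ by restriction, so $(NP)^\el=P$, naturally in $P$, and $\sigma$ is the identity.
Therefore $NP$ is Segal and $N$ is faithful.
Given $\theta\colon NP\to NQ$, let $f=\theta^\el\colon P\to Q$.
By naturality of $\sigma$, each $\theta_G$ applies $f$ to the colors and labels of a decoration.
Since $\theta$ commutes with $\alpha_G^*=\gamma(G,-)$, the map $f$ preserves the values of safe graphs.
By Proposition~\ref{prop:loop} it is a morphism, and $\theta=Nf$.
\end{proof}

\subsection{From a Segal presheaf to a modular operad}

\begin{proposition}\label{prop:image}
Every Segal presheaf $X$ is isomorphic to a nerve.
\end{proposition}

\begin{proof}
Put $P=X^\el$.
Use Lemma~\ref{lem:sigma} to identify $X_G$ with $P_G$, so that embeddings act by restriction.
For a safe $S$-graph $G$ and $x\in P_G$, define
\[
\gamma(G,x)=X(\alpha_G)x\in P(S).
\]
This has colors $x_0m$ because $\alpha_Ge_s=e_{m(s)}$.
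It is invariant under isomorphism and natural in $S$ by the naturality of $\alpha_G$.

For any morphism $\varphi$ of $\U$, Lemma~\ref{lem:identities}(a) gives
\begin{align*}
(X(\varphi)x)_0(a)&=X(\varphi e_a)x=x_0(\varphi_0a),\\
(X(\varphi)x)_v&=X(\varphi\iota_v)x=X(\alpha_{H_v})X(\varphi_v)x=\gamma(H_v,\varphi_v^*x).
\end{align*}
Thus $X(\varphi)$ is given by the rule \eqref{eq:rule}.

Axiom \eqref{M1} holds because $\alpha_{\st_S}$ is the identity.
If $K=G\{H_v\}$ is safe, the rule applied to $q\colon G\to K$ says that $X(q)y=\bar y$.
Lemma~\ref{lem:identities}(b) then gives
\[
\gamma(K,y)=X(q\alpha_G)y=X(\alpha_G)\bar y=\gamma(G,\bar y),
\]
which is \eqref{M2}.
So $P$ is a safe modular operad, and it extends to a modular operad by Proposition~\ref{prop:loop}.
Both $X$ and $NP$ are $G\mapsto P_G$ with the action \eqref{eq:rule}, so $X\cong NP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
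This is the conjunction of Propositions~\ref{prop:ff} and~\ref{prop:image}.
\end{proof}

\section{The Joyal--Kock form of the theorem}\label{sec:JK}

Let $\Gr$ have the safe graphs as objects, with $\Gr(G,G')=\Mod(\gen G,\gen{G'})$.
We regard $\U$ as a subcategory by means of $J$.
The Segal condition involves only embeddings, so a $\Gr$-presheaf is Segal exactly when its restriction to $\U$ is.
Put $(N_{JK}P)_G=\Mod(\gen G,P)$; this $\Gr$-presheaf restricts to $NP$.

\begin{theorem}\label{thm:JK}
The functor $N_{JK}\colon\Mod\to\widehat\Gr$ is fully faithful, and its essential image consists of the Segal presheaves.
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $X$ and $Y$ be $\Gr$-presheaves, with $Y$ Segal.
Every map $\theta\colon X|_\U\to Y|_\U$ is natural for all morphisms of $\Gr$.
\end{lemma}

\begin{proof}
Call a morphism $f\colon H\to G$ of $\Gr$ \emph{good} if $\theta_HX(f)=Y(f)\theta_G$.
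Morphisms of $\U$ are good, as are composites of good morphisms.
We claim that $f$ is good whenever every $f\iota_w$ is good.
If $H$ is an edge, then $f$ is just an involutive map on arcs and lies in $\U$.
Otherwise the maps $Y(\iota_w)$ are jointly injective, and
\[
Y(\iota_w)\,\theta_H\,X(f)=\theta_{\st_{\eth w}}X(f\iota_w)=Y(\iota_w)\,Y(f)\,\theta_G .
\]

It thus suffices to treat a morphism $f\colon\st_S\to G$, which is an element of $\gen G(S)$.
In this free algebra we can write $f=\gamma(H,y)$, where the labels of $y$ come from $\underline G$.
If $H$ is a nodeless loop, use \eqref{eq:loop} to replace $(H,y)$ by $(H^\bullet,y^\bullet)$.
Now $H$ is safe, and each label $y_w$ has the form $\gen h$ for an embedding $h\colon L\to G$ of a star or an edge.
By \eqref{eq:free}, we may view $y$ as a morphism $H\to G$ of $\Gr$.
Then $y\iota_w=h\alpha_L$ lies in $\U$, so $y$ is good by the claim.
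Finally $f=y\alpha_H$ by \eqref{eq:rule}, so $f$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JK}]
Each $N_{JK}P$ is Segal because $NP$ is.
Lemma~\ref{lem:extend} and Theorem~\ref{thm:nerve} give
\[
\widehat\Gr(N_{JK}P,N_{JK}Q)=\widehat\U(NP,NQ)=\Mod(P,Q).
\]
If $X$ is a Segal $\Gr$-presheaf, Theorem~\ref{thm:nerve} provides an isomorphism $X|_\U\cong NP$.
By Lemma~\ref{lem:extend} it is an isomorphism $X\cong N_{JK}P$.
\end{proof}

\begin{remark}
The inclusion $\U\to\Gr$ is not full even on stars and edges.
As noted at the end of \cite[\S2.2]{HRY}, the nodeless loop gives a map $\gen{\st_\varnothing}\to\gen\edge$ that does not come from $\U$.
So the equality of hom-sets used in \cite[Lemma 4.4]{HRY} is not available for the full subcategory.
In Lemma~\ref{lem:extend}, such maps are handled by passing from $H$ to $H^\bullet$.
\end{remark}

\end{document}
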